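# Recovering the geometry behind perturbed networks down to the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Many networks can be viewed as noisy proximity graphs on a hidden metric space. Parthasarathy, Sivakoff, Tian and Wang showed that under mild Erdős–Rényi noise the shortest path metric can be recovered within a factor of 2, and asked whether diffusion distances can be recovered as well. We answer this question and treat far stronger noise. The hidden space is an arbitrary, unknown, compact geodesic space with a doubling measure. Suppose that a node keeps about $a$ true edges and gains about $b$ random ones. Under mild density conditions, which allow large constant degree, we give a polynomial-time algorithm that succeeds once $a^2\ge(1+\varepsilon)b$, the Kesten–Stigum condition with its exact constant. It also succeeds above the log-density threshold, which is lower when neighborhoods have fewer than $\sqrt n$ points. Apart from an $\varepsilon$-fraction of the nodes in each neighborhood, it recovers distances within a factor $1\pm\varepsilon$ and an additive constant, the Laplacian within a factor $1\pm\varepsilon$, and diffusion distances in mean square at all times. With logarithmic signal, no node is lost. For measures with comparable ball masses we also find the statistical threshold up to a constant factor. The main step is a deterministic theorem: one roughly located neighborhood suffices to reconstruct the whole space.

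## 1 Introduction

Networks are often collected as evidence about a space that cannot be observed directly. In the simplest model, nodes are points of that space and edges join nearby points. Real data miss many of these edges and contain others that have nothing to do with proximity. As the small-world model of Watts and Strogatz [23] shows, a few such shortcuts can change graph distances completely.

Parthasarathy, Sivakoff, Tian and Wang [22] posed the corresponding inverse problem. A true graph $G^*$ is the $r$-neighborhood graph of $n$ points drawn from a doubling measure on a geodesic space. Each edge is deleted with probability $p$, and each non-edge is inserted with probability $q$. They proved that discarding edges of small Jaccard index restores the shortest path metric within a factor of 2. Their theorem needs $p\le1/4$, degrees $\omega(\ln n)$, and an insertion probability that vanishes with the mass of an $r$-ball. They asked whether some filtering procedure provably recovers diffusion distances.

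**Our work.** Let $s$ be the least mass of a ball of radius $r$, and put

$$k=ns,\qquad a=(1-p-q)k,\qquad b=nq(1-q),\qquad \mathcal I=a\ln\Big(1+\frac{a}{s(a+b)}\Big).$$

Thus $k$ measures the degree in $G^*$, while $a$ and $b$ measure the signal and the noise at a node. We show that, under mild density assumptions, the geometry can be recovered to accuracy $\varepsilon$ as soon as

$$\mathcal I\ge C_0\ln(2/s).\tag{IT}$$

Here $C_0$ depends only on $\varepsilon$ and the doubling constant. On every space whose $r$-balls have small and comparable masses, this condition is necessary up to the value of $C_0$. Recovery takes polynomial time if, in addition, one of the following holds:

$$a^2\ge(1+\varepsilon)\,b,\tag{KS}$$

$$a\ge(\ln n)^{C_0}\quad\text{and}\quad\frac{\ln a}{\ln k}\ge(1+\varepsilon)\frac{\ln (nq)}{\ln n}.\tag{LD}$$

For example, if $k=n^{0.9}$ and ball masses are comparable, we may take $a$ to be a large constant and $b=0.99a^2$. Most observed edges are then false, and almost all edges have Jaccard index zero. At the other extreme, $p=q=0.49$ is allowed once $k$ is a large multiple of $\sqrt n$.

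The output is a graph whose Laplacian is correct up to a *multiplicative* error. This holds even for the smallest eigenvalues, which may be polynomially smaller than the noise. The result on diffusion distances follows from it.

The proof has two parts. First we find a *seed*, a set of nodes of which a constant fraction lie in one ball. Then we grow the seed until it covers the space. Each new piece is tested against the data before it is accepted, so errors do not accumulate.

**Remarks and discussion.** In the same model, Kahle, Tian and Wang [17] obtain a 3-approximation for a wider range of $q$ by using clique numbers. Dubin, Gorski and Michelen [10] recover a manifold from a noiseless proximity graph of any supercritical degree. Levin and Lyzinski [18] study Laplacian eigenmaps under noise, with assumptions on the spectrum.

A related model uses a connection probability that decays gradually with distance. For it, Huang, Jiradilok and Mossel [15] and Fefferman, Marty and Ren [11] recover Riemannian distances, in [15] down to degree $\sqrt n\,\mathrm{polylog}\,n$. General metric measure spaces are treated in [16], at logarithmic degree, by an exhaustive search that is efficient for dense graphs and fixed accuracy.

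Conditions (KS) and (LD) match the conjectured limits of efficient recovery in the block model with blocks of size $k$, for $k>\sqrt n$ and $k<\sqrt n$ respectively [7, 6]. On a known circle with polynomially scaling parameters, Mao, Wein and Zhang found the exponents of the low-degree and statistical thresholds [19, 20], and these agree with (KS) and (IT). We do not prove a computational lower bound here.

We borrow several ideas. Propagation from one solved region is used in geometric community detection [12], where the positions are known, and clusters serve as landmarks in [15]. Our semidefinite programs follow [1, 13, 21]. The argument for (LD) adapts the caterpillars of [4].

## 2 Model for perturbed networks

Let $(X,d_X)$ be a compact geodesic metric space, with closed balls $B(x,t)$. Let $\mu$ be an *$L$-doubling* probability measure on $X$, meaning that $0<\mu(B(x,2t))\le L\mu(B(x,t))$ for all $x$ and all $t>0$. We measure distances in units of $r$, so that $r=1$.

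**Network model.** The nodes $v\in V=\{1,\dots,n\}$ have independent positions $x_v$ with law $\mu$. The *proximity graph* $G^*$ joins nodes at distance at most 1. Independently for each pair, the observed graph $G$ contains an edge of $G^*$ with probability $1-p$ and any other pair with probability $q$. We assume $\theta:=1-p-q>0$. Put

$$m(x)=n\mu(B(x,1)),\qquad k=ns=\inf_x m(x),\qquad K=\sup_x m(x)/k,$$

and define $a,b,\mathcal I$ as above. Our density assumption is the following.

> **[Assumption-S]** $\;k\ge C_0\ln n\;$ and $\;a\ge C_0\big(\ln(2K)+\ln n/\ln k\big)$.

It holds for every doubling measure if $a\ge2C_0\ln n$. It holds for a large constant $a$ if $K$ is bounded and $k\ge n^{\Omega(1)}$.

**Problem statement and main results.** The algorithm receives $G$ and the numbers $p,q,s,L,\varepsilon$. It knows nothing else about $X$ or $\mu$. At bounded degree some nodes are isolated and cannot be placed, so the goal must allow exceptions. For a graph $G'$, write $\mathcal E_{G'}(f)=\sum_{uv\in E(G')}(f(u)-f(v))^2$.

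**Definition 2.1.** A graph $\tilde G$ on $\tilde V\subseteq V$ is an *$\varepsilon$-reconstruction* if there are points $\tilde x_v\in X$, for $v\in\tilde V$, with the properties below. Here $G^\circ$ is their proximity graph, and $v$ is *exceptional* if $v\notin\tilde V$ or $\tilde x_v\ne x_v$.

- **(R1)** Each ball $B(x,1)$ contains at most $\varepsilon m(x)$ points $x_v$, and at most $\varepsilon m(x)$ points $\tilde x_v$, with $v$ exceptional.
- **(R2)** For all $u,v\in\tilde V$, both $d_{\tilde G}(u,v)$ and $d_{G^\circ}(u,v)$ lie between $(1-\varepsilon)d_X(\tilde x_u,\tilde x_v)-4$ and $(1+\varepsilon)d_X(\tilde x_u,\tilde x_v)+2$.
- **(R3)** We have $(1-\varepsilon)\mathcal E_{G^\circ}\le\mathcal E_{\tilde G}\le(1+\varepsilon)\mathcal E_{G^\circ}$, and the same inequalities hold for the degree of each node.

The reconstruction is *complete* if no node is exceptional. In that case $G^\circ=G^*$.

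The main result, Theorem 5.2, produces such a graph. It combines the growth procedure of Theorem 3.9 with the seeds of Theorems 4.4 and 4.5. Theorem 5.3 is the lower bound.

**Diffusion distances.** For a connected graph with degree matrix $D$ and Laplacian $\mathbf L$, let $\mathsf P_t=\exp(-tD^{-1}\mathbf L)$. The diffusion distance [8] is given by

$$\Delta_t(u,v)^2=\sum_w\frac{(\mathsf P_t(u,w)-\mathsf P_t(v,w))^2}{\deg w}.$$

The following theorem is proved in Appendix A.

**Theorem 2.2.** *Let $\tilde G$ be an $\varepsilon$-reconstruction with $\varepsilon\le1/10$. Let $\tilde\Delta_t$ and $\Delta_t$ be the diffusion distances of $\tilde G$ and $G^\circ$. If $u,v$ are independent nodes drawn from the stationary distribution of $G^\circ$, then for every $t>0$,*

$$\mathbb E\big(\tilde\Delta_t(u,v)-\Delta_t(u,v)\big)^2\le 600\,\varepsilon^2\,\mathbb E\,\Delta_{t/2}(u,v)^2 .$$

**Notation.** We identify nodes with their positions when intersecting with subsets of $X$. Let $N(x)=V\cap B(x,1)$ and $N(v)=N(x_v)$. Let $A^*_{uv}=1$ if $v\in N(u)$, and $A^*_{uv}=0$ otherwise. For a matrix $R$, write $R(S,T)=\sum_{u\in S,v\in T}R_{uv}$. We write $R_v$ for a row and $R[U]$ for a principal submatrix.

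Unless stated otherwise, $c$, $C$ and $O(\cdot)$ depend only on $L$, and subscripts show further dependence. "W.h.p." means with probability tending to 1 as $n\to\infty$, uniformly for fixed $L$ and $\varepsilon$. Semidefinite programs are solved to additive error 1.

## 3 Recovering the geometry of $G^*$ from one seed

Nothing in this section is random. We use three standard consequences of doubling. If $d_X(x,y)\le R$, then $m(y)\le C_Rm(x)$. A ball of radius $R$ contains at most $C_{R/\eta}$ points that are $\eta$-separated. Finally, since $X$ is geodesic, annular decay holds [5]: for some $\alpha=\alpha(L)>0$,

$$\mu\big(B(x,t)\setminus B(x,(1-\eta)t)\big)\le C\eta^\alpha\mu(B(x,t))\qquad(0<\eta<1).$$

By *$\eta$-cells* we mean the Voronoi cells of a maximal $\eta$-separated set, with ties broken in a fixed order. Each lies between the balls of radii $\eta/3$ and $\eta$ about its center.

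Call the sample *$\kappa$-even* if every $\kappa$-cell $Q$ contains between $\frac34n\mu(Q)$ and $\frac54n\mu(Q)$ nodes. For small $\kappa$, comparing balls with unions of cells gives the following, for all $x$ and all $10\kappa\le\eta\le1$.

- **(G1)** $m(x)/2\le|N(x)|\le2m(x)$, and $|V\cap B(x,R)|\le C_Rm(x)$.
- **(G2)** $|V\cap B(x,\eta)|\ge c_\eta m(x)$.
- **(G3)** At most $C\eta^\alpha m(x)$ nodes $v$ have $|d_X(x,x_v)-1|\le\eta$. Hence $|N(x)\triangle N(y)|\le C\eta^\alpha m(x)$ if $d_X(x,y)\le\eta$.

**Definition 3.1.** A symmetric matrix $M$ is *$\kappa$-faithful* if, for all $S,T\subseteq V$,

$$|(M-A^*)(S,T)|\le\kappa\max(|S|,k)\max(|T|,k).$$

A set $S\subseteq V$ is a *$\rho$-seed* if $|S\cap N(x)|\ge\rho\max(|S|,k)$ for some $x\in X$.

Given $\varepsilon,\rho\in(0,1)$, choose constants

$$\varepsilon,\rho\ \gg\ \omega\ \gg\ \zeta\ \gg\ \sigma\ \gg\ \lambda\ \gg\ \kappa,$$

each sufficiently small in terms of $L$ and the preceding ones. Put $\delta=\zeta^3$ and $\tau=\varepsilon/8$.

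For the rest of this section the sample is $\kappa$-even, $k\ge1/\kappa$, and $M$ is $\kappa$-faithful. We are given $M$, $k$, and a list of sets, at least one of which is a $\rho$-seed. In this section only, $o(1)$ denotes a quantity that tends to zero with $\kappa$ when the other constants are fixed.

### 3.1 Charts

Faithfulness lets us count neighbors in any large set, even one chosen after looking at $M$.

**Lemma 3.2.** *If $|S|\ge\lambda k$, then $|(M-A^*)(v,S)|\le\sqrt\kappa\,|S|$ for all but $o(k)$ nodes $v\in V$.*

*Proof.* Let $T$ be the set of nodes where the difference exceeds $\sqrt\kappa|S|$. Faithfulness gives $|T|\le(\sqrt\kappa/\lambda)\max(|T|,k)$, so $|T|\le\sqrt\kappa\,k/\lambda$. The other sign is handled in the same way. ∎

Let $\|R\|_\square=\max_{S,T}|R(S,T)|$. Let $\|R\|_{\rm Gr}$ be the maximum of $\sum R_{uv}\langle y_u,z_v\rangle$ over vectors of norm at most 1. Grothendieck's inequality gives $\|R\|_\square\le\|R\|_{\rm Gr}\le8\|R\|_\square$; see [1]. For $U\subseteq V$, let $F^U\in[0,1]^{U\times U}$ minimize $\|F-M[U]\|_{\rm Gr}$. By duality this is a semidefinite program.

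**Lemma 3.3.** *Let $|U|\ge\lambda k$ and $S,T\subseteq U$. If $A^*$ is constant on $S\times T$, then $\sum_{u\in S,v\in T}|F^U_{uv}-A^*_{uv}|=o(|U|^2)$.*

*Proof.* The matrix $A^*[U]$ is feasible, so $\|F^U-A^*[U]\|_\square\le16\|(M-A^*)[U]\|_\square+1=o(|U|^2)$. On $S\times T$ all entries of $F^U-A^*$ have the same sign. ∎

Fix $\gamma=\gamma(L)\in(0,1/2)$ so small that two conditions hold for every $x$. First, $B(x,2)$ is covered by at most $1/(6\gamma)$ balls of radius $1/2$ centered in it. Second, each ball of radius $1/4$ centered in $B(x,14)$ contains at least $4\gamma|V\cap B(x,14)|$ nodes.

A set $S$ is a *source at $x$* if $|S|\ge\lambda k$ and $|S\setminus B(x,2)|\le\gamma|S|$. The *chart* of any set $S$ is the result of applying the operation

$$S\mapsto\{v\in V:M(v,S)\ge2\gamma|S|\}$$

twelve times.

**Lemma 3.4.** *Let $U$ be the chart of a source at $x$. Up to $o(k)$ nodes, $V\cap B(x,4)\subseteq U\subseteq B(x,14)$. Moreover, $\sum_{u,v\in U}|F^U_{uv}-A^*_{uv}|=o(m(x)^2)$.*

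*Proof.* Let $S$ be the source and $S_j$ the set after $j$ operations. Some ball $B(y,1/2)$ with $y\in B(x,2)$ contains at least $3\gamma|S|$ nodes of $S$. We claim that, up to $o(k)$ nodes,

$$V\cap B(y,j/2)\subseteq S_j\subseteq B(x,2+j)\qquad(1\le j\le12).$$

Nodes $v\in B(y,1/2)$ have $A^*(v,S)\ge3\gamma|S|$, and nodes outside $B(x,3)$ have $A^*(v,S)\le\gamma|S|$. So Lemma 3.2 gives the case $j=1$.

Suppose the claim holds for some $j<12$. If $v\in B(y,(j+1)/2)$, then $B(x_v,1)\cap B(y,j/2)$ contains a ball of radius $1/4$ centered on a geodesic from $y$ to $x_v$. Hence $A^*(v,S_j)\ge3\gamma|S_j|$. If $v\notin B(x,3+j)$, then $A^*(v,S_j)=o(k)$. Since $|S_j|\ge ck$, Lemma 3.2 completes the induction. The case $j=12$ gives the first assertion.

For the second, fix $\eta>0$. The ball $B(x,14)$ meets at most $C_\eta$ of the $\eta$-cells. Pairs of cells on which $A^*$ is constant contribute $o(m(x)^2)$, by Lemma 3.3. In any other pair of cells, all distances are within $4\eta$ of 1, so these contribute $O(\eta^\alpha m(x)^2)$ in total by (G3). Nodes outside $B(x,14)$ contribute $o(m(x)^2)$. Since $\eta$ was arbitrary, the assertion follows. ∎

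### 3.2 Patches

We now define pieces whose quality can be tested from $M$ alone. Let $h=\lceil\lambda k\rceil$. For a set $P$ of $h$ nodes, put

$$\Gamma(P)=\{v\in V:M(v,P)\ge(1-\delta)h\}.$$

Call $P$ a *patch* if $|\Gamma(P)|\ge k/4$ and at most $\delta|\Gamma(P)|$ nodes $v$ satisfy $\delta h<M(v,P)<(1-\delta)h$. A member $u\in P$ is *typical* if $|N(u)\triangle\Gamma(P)|\le\zeta|\Gamma(P)|$.

**Lemma 3.5.** *All but at most $\zeta h$ members of any patch are typical.*

*Proof.* Write $\Gamma=\Gamma(P)$. Faithfulness gives $A^*(P,\Gamma)\ge(1-2\delta)h|\Gamma|$. Hence the set

$$P_1=\{u\in P:|\Gamma\setminus N(u)|\le\zeta|\Gamma|/2\}$$

misses at most $4\delta h/\zeta$ members of $P$. Let $x$ be the position of a member of $P_1$, so that $|\Gamma|\le4m(x)$. Any two members of $P_1$ have a common neighbor, so all their neighborhoods lie in $B(x,3)$.

By Lemma 3.2 and the definition of a patch, all but $\delta|\Gamma|+o(k)$ nodes $v\notin\Gamma$ have $A^*(v,P)\le2\delta h$. Summing over $v\in B(x,3)\setminus\Gamma$ gives

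$$\sum_{u\in P_1}|N(u)\setminus\Gamma|=O(\delta h\,m(x)).$$

Each $N(u)$ here has at least $cm(x)$ nodes, so $|\Gamma|\ge cm(x)/2$. By Markov's inequality, $O(\delta h/\zeta)$ members of $P_1$ have $|N(u)\setminus\Gamma|>\zeta|\Gamma|/2$. Since $\delta/\zeta=\zeta^2$, the lemma follows. ∎

Call two patches $P,P'$ *similar* if the Jaccard index $|\Gamma(P)\cap\Gamma(P')|/|\Gamma(P)\cup\Gamma(P')|$ is at least $1/2$. The following procedure maintains a family $\mathcal P$ of patches, initially empty, and a queue of sets.

> **Growth procedure.** For each set $S$ in the given list and each $w\in S$, put $\{v\in S:F^S_{wv}\ge1/2\}$ in the queue. Then process each set in the queue as follows.
>
> 1. Compute its chart $U$ and the matrix $F=F^U$.
> 2. Call a node of $U$ *free* if it belongs to no $P\in\mathcal P$ with $|\Gamma(P)\cap U|\ge|\Gamma(P)|/4$.
> 3. For each $w\in U$, cut the free nodes of $U_w=\{v\in U:\|F_v-F_w\|_1\le\sigma|U|\}$ into sets of size $h$ and a smaller remainder.
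> 4. If one of these sets is a patch $P$ that is disjoint from all similar patches in $\mathcal P$, add it to $\mathcal P$, put $\Gamma(P)$ in the queue, and return to step 2. Otherwise go to the next set in the queue.

Two patches with a common typical member are similar. So no node is typical for two patches of $\mathcal P$. It follows that $|\mathcal P|\le n$ and that the procedure takes polynomial time.

The typical members of one patch are within distance 2 of each other, because their neighborhoods meet. With Lemma 3.5, this gives:

$$\text{at most } C_R\,m(x)/h\text{ patches of }\mathcal P\text{ have a typical member in }B(x,R).\tag{1}$$

Let $V_{\rm typ}$ be the set of all typical members of patches in $\mathcal P$.

**Lemma 3.6.** *After a source at $x$ has been processed, $|N(x)\setminus V_{\rm typ}|=O(\zeta m(x))$.*

*Proof.* Write $m=m(x)$, and consider the moment when the processing ends. If $|\Gamma(P)\cap U|\ge|\Gamma(P)|/4$, then the typical members of $P$ lie in $B(x,15)$, by Lemma 3.4. So by (1) and Lemma 3.5, only $O(\zeta m)$ nodes of $U$ are neither free nor in $V_{\rm typ}$. It remains to show that $N(x)$ contains fewer than $\zeta m$ free nodes. Suppose otherwise.

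Call $v\in U$ *bad* if $\|F_v-A^*[U]_v\|_1>\sigma|U|/4$. By Lemma 3.4 there are $o(m)$ bad nodes. By (G3), we can split $N(x)$ into $C_\sigma$ classes within which $|N(v)\triangle N(w)|\le\sigma|U|/2$. Since $\lambda\ll\sigma,\zeta$, one class contains at least $4\lambda m\ge2h$ nodes that are free and not bad. Let $w$ be one of them. All of them lie in $U_w$. The sets of size $h$ cut from $U_w$ therefore cover at least $2\lambda m$ nodes, and one of these sets, say $P$, has only $o(h)$ bad members.

Let $v\in P$ be a member that is not bad. Then $|(N(v)\triangle N(w))\cap U|=O(\sigma m)$. Since $U$ contains almost all of $N(w)$, the set $N(v)$ meets $N(w)$. So $N(v)\subseteq B(x,4)$, and Lemma 3.4 gives $|N(v)\triangle N(w)|=O(\sigma m)$.

Sum this bound over $v$, and apply Markov's inequality and Lemma 3.2. All but $O(\sigma m/\delta)$ nodes $z\in V$ then satisfy

$$|M(z,P)-h\mathbf 1_{N(w)}(z)|\le\delta h.$$

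As $\sigma\ll\delta^2$, the set $P$ is a patch, and at least nine tenths of $\Gamma(P)$ lie in $U$.

Any similar patch $P'\in\mathcal P$ therefore has $|\Gamma(P')\cap U|\ge(\frac12-\frac1{10})|\Gamma(P)\cup\Gamma(P')|\ge|\Gamma(P')|/4$. It contains no free node, so it is disjoint from $P$. Step 4 would thus have added a patch, a contradiction. ∎

**Lemma 3.7.** *When the procedure ends, $|N(x)\setminus V_{\rm typ}|=O(\zeta m(x))$ for every $x\in X$.*

*Proof.* By Lemma 3.6, it suffices to show that a source at every point enters the queue.

Let $S$ be a seed in the list. Some ball $Q=B(x_0,1/2)$ contains at least $c\rho\max(|S|,k)$ of its nodes. The matrix $A^*$ equals 1 on $(S\cap Q)\times(S\cap Q)$ and 0 on $(S\cap Q)\times(S\setminus B(x_0,2))$. Apply Lemma 3.3 and average over $w\in S\cap Q$. For some $w$, the set $\{v:F^S_{wv}\ge1/2\}$ misses $o(|S|)$ nodes of $S\cap Q$ and has $o(|S|)$ nodes outside $B(x_0,2)$. This set is a source at $x_0$.

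Now suppose that a source at $x$ is processed and that $d_X(x,y)\le1$. The set $B(x,1)\cap B(y,1)$ contains a ball of radius $1/2$. By (G2) and Lemma 3.6, it contains a typical member $u$ of some $P\in\mathcal P$. Since $N(u)\subseteq B(y,2)$, the set $\Gamma(P)$ is a source at $y$. As $X$ is geodesic, every point is reached. ∎

### 3.3 The output graph

By bipartite matching, compute disjoint sets $P^\circ\subseteq P$ of size $\lceil(1-\zeta)h\rceil$, one for each $P\in\mathcal P$. The typical members show that such sets exist.

For the analysis, let $P_0$ consist of the members of $P^\circ$ that are typical for $P$, and let $V_0=\bigcup P_0$. Then $|P_0|\ge(1-2\zeta)h$. Lemma 3.7 and (1) give

$$|N(x)\setminus V_0|=O(\zeta m(x))\quad\text{for all }x.\tag{2}$$

Given an assignment $\phi:\tilde V\to\mathcal P$, let $\tilde G_\phi$ join distinct nodes $u,v\in\tilde V$ when $M(\phi(u),\phi(v))\ge(1-\tau)h^2$.

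**Lemma 3.8.** *Let $V_0\subseteq\tilde V\subseteq V$. Let $\phi$ and the points $\tilde x_v$ satisfy $\phi(v)=P$ and $\tilde x_v=x_v$ whenever $v\in P_0$. Suppose also that:*

1. *$|N(\tilde x_v)\triangle\Gamma(\phi(v))|\le\omega m(\tilde x_v)$ for every $v\in\tilde V$;*
2. *each ball $B(x,1)$ contains at most $\omega m(x)$ points $\tilde x_v$ with $v\notin V_0$.*

*Then $\tilde G=\tilde G_\phi$ is an $\varepsilon$-reconstruction.*

*Proof.* Property (R1) follows from (2) and hypothesis 2.

Let $\bar A(P,P')$ be the mean of $A^*$ over $P_0\times P_0'$. It equals $M(P,P')/h^2+O(\zeta)$. By hypothesis 1, $N(\tilde x_v)$ meets the neighborhood of each member of $\phi(v)_0$, so $\tilde x_v$ is within distance 2 of each such member. An edge $uv$ of $\tilde G$ has $\bar A(\phi(u),\phi(v))\ge1-2\tau$, and hence $d_X(\tilde x_u,\tilde x_v)\le5$.

*Each node has few wrong pairs.* Fix $u\in P_0$ and write $m=m(x_u)$. We first show that

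$$\sum_{P'\in\mathcal P}\ \sum_{v\in P'_0}|\bar A(P,P')-A^*_{uv}|\le\omega m.\tag{3}$$

Take $u'\in P_0$, $v'\in P'_0$ and $w\in V\cap B(x_u,\eta)$ independently and uniformly. Each summand is at most the mean of

$$|A^*_{u'v'}-A^*_{wv'}|+|A^*_{wv'}-A^*_{wv}|+|A^*_{wv}-A^*_{uv}|.$$

By typicality and (G3), the first and last terms contribute $O((\zeta+\eta^\alpha)m)$ in total. The middle term vanishes unless $v\in B(x_u,4)$. In that case its mean over $w$ is at most $|N(v)\triangle N(v')|/(c_\eta m)=O(\zeta/c_\eta)$. Choosing $\eta$ in terms of $\omega$, and using $\zeta\ll\omega$, proves (3).

Call a pair *wrong* if it is an edge of exactly one of $\tilde G$ and $G^\circ$. Let $u\in\tilde V$, $u'\in\phi(u)_0$ and $m=m(\tilde x_u)$. All wrong partners $v$ of $u$ lie within distance 5. Of these, $O(\omega m)$ are outside $V_0$ or in $N(\tilde x_u)\triangle N(u')$. Each of the others has $|\bar A(\phi(u),\phi(v))-A^*_{u'v}|\ge\tau/2$. By (3),

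$$\text{each }u\in\tilde V\text{ lies in }O(\omega/\tau)\,m(\tilde x_u)\text{ wrong pairs}.\tag{4}$$

This proves the statement about degrees in (R3).

*Distances.* Let $d=d_X(\tilde x_u,\tilde x_v)$ and $\eta=\varepsilon/10$. Divide a geodesic between the two points into $\ell=\max(2,\lceil d/(1-2\eta)\rceil)$ equal parts, at points $z_1,\dots,z_{\ell-1}$. By (G2) and (2), each $B(z_i,\eta)$ contains at least $c_\eta m(z_i)/2$ nodes of $V_0$. By (4), we can pick one node from each ball in turn so that no consecutive pair, including the pairs at $u$ and $v$, is wrong. This gives a walk in both graphs of length at most $\ell\le(1+\varepsilon)d+2$.

Conversely, let $u=v_0,\dots,v_\ell=v$ be a path in $\tilde G$. Choose $u_i\in\phi(v_i)_0$ independently and uniformly. Consecutive nodes $u_i$ are always within distance 5, and they are within distance 1 with probability at least $1-2\tau$. Taking expectations gives $d\le(1+8\tau)\ell+4=(1+\varepsilon)\ell+4$. The bound $d\le d_{G^\circ}(u,v)$ is immediate. This proves (R2).

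*Energies.* We compare along paths, as in [9]. Fix $f$, and let $e(u)=\sum_w(f(u)-f(w))^2$, summed over the neighbors of $u$ in $G^\circ$. For a wrong pair $uv$, divide a geodesic into ten equal parts at $z_1,\dots,z_9$. Choose $w_i\in V_0\cap B(z_i,1/4)$ independently and uniformly. Consecutive terms of $u,w_1,\dots,w_9,v$ are equal or adjacent in $G^\circ$. With $m=m(\tilde x_u)$, Cauchy–Schwarz and averaging give

$$(f(u)-f(v))^2\le\frac{C(e(u)+e(v))}{m}+\frac C{m^2}\sum_{w:\ d_X(\tilde x_w,\tilde x_u)\le6}e(w).$$

Sum over all wrong pairs. By (4), each $e(w)$ receives total weight $O(\omega/\tau)$. Thus $|\mathcal E_{\tilde G}(f)-\mathcal E_{G^\circ}(f)|=O(\omega/\tau)\,\mathcal E_{G^\circ}(f)$, which proves (R3). ∎

**Theorem 3.9 (One seed suffices).** *For all $L,\varepsilon,\rho$ there are $\kappa>0$ and a polynomial-time algorithm with the following property. Suppose that the sample is $\kappa$-even and $k\ge1/\kappa$. Given $k$, a $\kappa$-faithful matrix, and a list of sets containing a $\rho$-seed, the algorithm returns an $\varepsilon$-reconstruction.*

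*Proof.* Run the growth procedure. Put $\tilde V=\bigcup P^\circ$, set $\phi(v)=P$ for $v\in P^\circ$, and return $\tilde G_\phi$. For $v\in P^\circ\setminus P_0$, let $\tilde x_v$ be the position of any member of $P_0$. Hypothesis 1 of Lemma 3.8 holds by typicality. Hypothesis 2 follows from (1) and Lemma 3.5. ∎

## 4 Finding a seed

We return to the random model. Throughout this section, Assumption-S and (IT) hold with $C_0$ sufficiently large.

Give each pair an independent uniform variable in $[0,1]$. Let $E_{uv}$ be the indicator that it is at most $q$. Let $H_{uv}$ be the indicator that it lies in $(q,1-p]$ and $uv$ is an edge of $G^*$. The adjacency matrix of $G$ is then $A=E+H$, and $E$ is independent of the positions.

Let $\bar E$ and $\bar H$ be these matrices minus their expectations given the positions. With $J$ the all-ones matrix, the algorithm can compute

$$M=\frac{A-q(J-\mathrm{Id})}{\theta}=A^*-\mathrm{Id}+\frac{\bar E+\bar H}{\theta}.$$

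We use Bennett's inequality in the following form. If $\Xi$ is a sum of independent centered variables bounded by 2, with total variance at most $y$, then

$$\Pr(|\Xi|\ge t)\le2\exp\big(-\tfrac t4\ln(1+2t/y)\big).\tag{5}$$

**Lemma 4.1.** *For each $\kappa>0$, if $C_0$ is large enough, then w.h.p. the sample is $\kappa$-even and $M$ is $\kappa$-faithful.*

*Proof.* Each $\kappa$-cell has expected count at least $c_\kappa k$, and there are at most $n$ cells. Chernoff's bound gives evenness. Fix an even sample.

Let $\kappa'$ be a small multiple of $\kappa$. Large sets can be cut into pieces, and the term $\mathrm{Id}$ is negligible. So it suffices to show that $\bar E(S,T)$ and $\bar H(S,T)$ are $O(\kappa'ak)$ whenever $|S|,|T|\le k$. We use $\ln(1+\kappa'z)\ge\kappa'\ln(1+z)$.

The variance of $\bar E(S,T)$ is at most $2ksb$. By (5), it exceeds $\kappa'ak$ in absolute value with probability at most $2\exp(-\kappa'^2k\mathcal I/4)$. There are at most $(e/s)^{2k}$ pairs $S,T$, so (IT) permits a union bound.

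For $\bar H$, take the 1-cells. For a cell $Q$ with center $z$, put $Q^+=V\cap B(z,2)$. This set has $O(Kk)$ nodes and contains all true neighbors of $Q$. If $S,T\subseteq Q^+$ have size at most $j$, where $1\le j\le k$, then (5) gives

$$\Pr\big(|\bar H(S,T)|\ge\kappa'aj\big)\le2\exp\big(-\kappa'^2aj\ln(1+k/j)/4\big).$$

There are at most $n(CKk/j)^{2j}$ choices of $Q,S,T$. We have $j\ln(1+k/j)\ge\ln k$ and $\ln(CKk/j)=O(\ln(2K)\ln(1+k/j))$. So Assumption-S permits a union bound over these choices and over $j$. For arbitrary $S,T$ of size at most $k$, we conclude that

$$|\bar H(S,T)|\le\sum_Q|\bar H(S\cap Q,T\cap Q^+)|\le\kappa'a\sum_Q\big(|S\cap Q|+|T\cap Q^+|\big)=O(\kappa'ak).\qquad∎$$

### 4.1 The Kesten–Stigum regime

Assume (KS). Let $\mathcal Y(t,t')$ be the set of positive semidefinite matrices $Y$ with $Y_{vv}\le1$ for all $v$, $\|Y\|\le t$, and $\operatorname{tr}Y\le t'$.

> **Seed search.** For all integers $1\le t,t'\le n$, maximize $\langle\theta M-2\sqrt b\,\mathrm{Id},Y\rangle$ over $\mathcal Y(t,t')$. List every superlevel set of every row of each maximizer.

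The density $m$ may vary greatly, so the analysis first selects a scale. Let $k_*\ge k$ maximize $t^{3/4}\mu\{m\ge t\}$. Put $\beta=\mu\{m\ge k_*\}$ and $\Omega=\theta k_*\beta n$. Then

$$\mu\{m\ge t\}\le\beta(k_*/t)^{3/4}\ \text{ for all }t>0,\qquad\beta k_*\ge k,\qquad\Omega\ge an.$$

In an even sample, at most $C\beta n(k_*/t)^{3/4}$ nodes have $m(x_v)\ge t$. Summing over dyadic ranges gives

$$\sum_{v:\,m(x_v)\ge t}\sqrt{m(x_v)}\le C\beta n\,k_*^{3/4}t^{-1/4},\qquad\sum_v\sqrt{m(x_v)}\le Cn\sqrt{\beta k_*}.\tag{6}$$

The second bound follows from the first with $t=\beta k_*$. When $b>0$, put $W=\bar E/\sqrt b$ and $w_u=\sum_vW_{uv}^2$.

**Lemma 4.2.** *Fix $\xi\in(0,1)$, and let $C_0$ be large in terms of $\xi$. W.h.p., every $Y\succeq0$ with diagonal at most 1 satisfies*

$$|\langle\bar H-\theta\,\mathrm{Id},Y\rangle|\le\xi\Omega,\qquad\langle\bar E-2\sqrt b\,\mathrm{Id},Y\rangle\le4\xi\Omega.$$

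*If $b$ exceeds a constant $b_0(\xi)$, then w.h.p. also*

$$\pm W\preceq(1+\xi)\big(\mathrm{Id}+\operatorname{diag}(w_u)\big),\qquad\sum_u|w_u-1|\le\xi n.\tag{7}$$

*Proof.* Consider a symmetric $j\times j$ matrix with independent centered entries, bounded by 1 and of variance at most $y$. By Bernstein's inequality and a union bound, its cut norm is $O(j\sqrt{jy}+j)$ with probability at least $1-2e^{-j}$.

Apply this to each $\bar H[Q^+]$, and apply Grothendieck's inequality to each block $(V\cap Q)\times Q^+$. Since $|Q^+|=O(|V\cap Q|)$, (6) gives

$$|\langle\bar H,Y\rangle|\le C\sum_v\sqrt{\theta m(x_v)}\le C\Omega/\sqrt a.$$

Also $\theta\operatorname{tr}Y\le\Omega/k$. This proves the first bound. If $b\le b_0$, the same argument applied to all of $\bar E$ gives $\langle\bar E,Y\rangle=O(n\sqrt{b_0}+n)\le\xi an$. If $b>b_0$, the second bound follows from (7), since $\sqrt b\le a$.

To prove (7), we use two results of Benaych-Georges, Bordenave and Knowles [3, Theorem 2.5 and Lemma 4.1]. The entries of $W$ are independent up to symmetry, centered, of variance at most $1/n$, and bounded by $b^{-1/2}$. The first result says that the nonbacktracking matrix of $W$ has spectral radius at least $y>1$ with probability at most

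$$Cn^{3-c\min(\sqrt b,\,n^{1/10})\ln y}.$$

The second says that $y$ is an eigenvalue of that matrix exactly when

$$\operatorname{diag}\Big(1+\sum_v\frac{W_{uv}^2}{y^2-W_{uv}^2}\Big)-\Big(\frac{yW_{uv}}{y^2-W_{uv}^2}\Big)_{u,v}$$

is singular. So w.h.p. the displayed matrix is nonsingular for all $y\ge1+\xi/2$. It tends to $\mathrm{Id}$ as $y\to\infty$, and hence is positive definite at $y=1+\xi/2$.

Multiply it by this $y$. For large $b$, the diagonal entries are at most $y+w_u$. The other entries differ from $-W_{uv}$ by at most $2b^{-1/2}W_{uv}^2$. Diagonal dominance gives

$$W\preceq y\,\mathrm{Id}+(1+2b^{-1/2})\operatorname{diag}(w_u),$$

and the same argument applies to $-W$. Finally, $\sum_u|w_u-1|$ has mean at most $1+n/\sqrt b$. By the Efron–Stein inequality its variance is $O(n/b)$. ∎

The next lemma is where the exact constant in (KS) enters.

**Lemma 4.3.** *There are $c_1,C_1>0$, depending only on $L$ and $\varepsilon$, such that w.h.p. some $Y\in\mathcal Y(C_1k_*,C_1\beta n)$ satisfies*

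$$\langle\theta A^*+\bar E-2\sqrt b\,\mathrm{Id},Y\rangle\ge c_1\Omega.$$

*Proof.* Let $C_2=C_2(L)$ be a large constant.

*Case 1: $\theta k_*\ge C_2\sqrt b$.* Consider the $\frac12$-cells that meet $\{m\ge k_*\}$. Their nodes form cliques of $G^*$, each of size at least $ck_*$. The total number $n_0$ of these nodes is within a constant factor of $\beta n$. Cut the cliques into groups $S_i$ of size between $ck_*$ and $3ck_*$, and let $Y=\sum_i\mathbf 1_{S_i}\mathbf 1_{S_i}^\top$.

Given the positions, $\langle\bar E,Y\rangle$ is centered with variance $O(bn_0)$. So w.h.p. the inner product in the lemma is at least $n_0(c\theta k_*-3\sqrt b)$, which suffices.

*Case 2: $\theta k_*<C_2\sqrt b$.* Now $\sqrt b\le a\le C_2\sqrt b$, $k_*\le C_2k$, $\beta\ge1/C_2$ and $\Omega\le C_2an$. Also $\mathcal I\le a^2/(sb)\le C_2^2/s$. So, by enlarging $C_0$, we may take $b$ as large and $s$ as small as we wish. In this case, constants may depend on $\varepsilon$. Put $\eta=\varepsilon/100$.

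*A function of the noise.* Let $U_j$ be the orthonormal polynomials of the semicircle law $\nu$ on $[-2,2]$. They satisfy $zU_j=U_{j+1}+U_{j-1}$, with $U_0=1$ and $U_{-1}=0$. Put $\ell=\lceil1/\eta\rceil$ and $g=\sum_{j\le\ell}(1-j/\ell)U_j$ on $[-2,2]$. Extend $g$ to a smooth function of compact support. The recurrence gives

$$\int g\,d\nu=1,\qquad\int(2-z)g(z)^2\,d\nu=1+1/\ell.$$

Let $X_R=\{m\le Rk\}$ and $V_R=V\cap X_R$, where $R$ is a large constant. W.h.p. $|V\setminus V_R|\le2(C_2/R)^{3/4}n$. Put $W'=W[V_R]$ and $Z=g(W')$. Then $\|Z\|$ and $\|W'Z\|$ are $O(1)$, and w.h.p.

$$\operatorname{tr}Z\ge(1-\eta)n,\qquad\operatorname{tr}\big(Z^2(2\,\mathrm{Id}-W')\big)\le(1+2\eta)n.\tag{8}$$

Indeed, $|W_{uv}|\le b^{-1/2}$, so the expected spectral distribution of $W$ tends to $\nu$ as $b\to\infty$. This is the semicircle law under Lindeberg's condition [2, Theorem 2.9]. By interlacing, changing or removing one row and column changes either trace by $O(1)$. So the traces concentrate, by the bounded differences inequality, and passing from $W$ to $W'$ costs $O(R^{-3/4}n)$.

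Fix $W$ and $V_R$ satisfying (7) and (8). The positions of the nodes in $V_R$ are still independent, with law $\mu_R=\mu(\cdot\mid X_R)$.

*A function of the positions.* Two independent points with law $\mu_R$ are within distance 1 with probability $O(s)$. This probability is also at least $s\,\mu\{m\le Rk/L\}\ge(1-\eta/2)s$.

We partition $X$ as in [14]. Order a maximal $R'$-separated set, choose one radius uniformly in $[R',2R']$, and assign each point to the first center within that radius. Points at distance at most 1 are separated with probability $O(1/R')$, since only $O(1)$ centers can separate them.

Hence, for a large constant $R'$, there is a partition into at most $n$ parts, each of $\mu_R$-mass $O(s)$, with the following property. Two independent points are adjacent and in the same part with probability at least $(1-\eta)s$.

Let $\Phi(x)$ be the coordinate vector of the part containing $x$, and let $\psi_v=\Phi(x_v)-\mathbb E\Phi$. Then $\|\psi_v\|\le2$ and $\mathbb E\|\psi_v\|^2\le1$. For $u\ne v$,

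$$e_0:=\mathbb E\big[A^*_{uv}\langle\psi_u,\psi_v\rangle\big]\ge(1-\eta)s-O(s^2)\ge(1-2\eta)s.$$

*The test matrix.* Let $\Psi$ have rows $\psi_v$ for $v\in V_R$, and put $\mathbf y=Z\Psi$. Since $\mathbb E\,\mathbf y\mathbf y^\top=\mathbb E\|\psi_v\|^2Z^2$, (8) gives

$$\mathbb E\langle W'-2\,\mathrm{Id},\mathbf y\mathbf y^\top\rangle\ge-(1+2\eta)n.$$

For $u\ne v$, the quantity $\mathbb E[A^*_{uv}\langle\psi_i,\psi_j\rangle]$ vanishes unless $\{i,j\}=\{u,v\}$ or $i=j$. It equals $e_0$ in the first case. Call its value $e_1$ when $i=j\notin\{u,v\}$, and $e_2$ when $i=j\in\{u,v\}$. All three values are $O(s)$. Dropping the nonnegative diagonal terms,

$$\begin{aligned}\mathbb E\langle A^*[V_R],\mathbf y\mathbf y^\top\rangle&\ge\sum_{u\ne v}\Big[e_0(Z_{uu}Z_{vv}+Z_{uv}^2)+e_1(Z^2)_{uv}+(e_2-e_1)(Z_{uu}+Z_{vv})Z_{uv}\Big]\\&=e_0(\operatorname{tr}Z)^2+O(sn)\ \ge\ (1-5\eta)kn,\end{aligned}$$

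where we used $\|Z\|=O(1)$. Put $\Theta=\theta A^*[V_R]+\sqrt b\,(W'-2\,\mathrm{Id})$. By (KS),

$$\mathbb E\operatorname{tr}(\mathbf y^\top\Theta\mathbf y)\ge(1-5\eta)an-(1+2\eta)\sqrt b\,n\ge\varepsilon an/5.\tag{9}$$

*Truncation.* With probability at least $1-n^{-3}$, all degrees in $G^*[V_R]$ are $O(k)$ and every part contains $O(k)$ nodes of $V_R$. The complementary event contributes $O(1/n)$ to (9). On this event,

$$\|\mathbf y\|^2=O(k),\qquad\|\Theta\mathbf y\|_F=O(a\sqrt n),\qquad\Theta\succeq-O(a)\big(\mathrm{Id}+\operatorname{diag}(w_u)\big).$$

Write $\mathbf y=\mathbf y'+\mathbf y''$, where $\mathbf y''$ consists of the rows of squared norm greater than $R''$. Each row of $\mathbf y$ is a sum of independent centered vectors with $\sum_jZ_{vj}^2=O(1)$. So $\mathbb E\|\mathbf y_v\|^4=O(1)$ and $\mathbb E\|\mathbf y''_v\|^2=O(1/R'')$. We have

$$\operatorname{tr}(\mathbf y'^\top\Theta\mathbf y')=\operatorname{tr}(\mathbf y^\top\Theta\mathbf y)-2\operatorname{tr}(\mathbf y''^\top\Theta\mathbf y)+\operatorname{tr}(\mathbf y''^\top\Theta\mathbf y'').$$

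Since $\sum_uw_u\le2n$, replacing $\mathbf y$ by $\mathbf y'$ loses $O(an/\sqrt{R''})$ in (9). Fix $R''$ so that the loss is at most $\varepsilon an/10$. On the event above, $\mathbf y'\mathbf y'^\top/R''$ belongs to $\mathcal Y(C_1k_*,C_1\beta n)$ for a suitable $C_1$.

Let $\mathrm{Val}\ge0$ be the maximum of $\langle\Theta,Y\rangle$ over members of this set supported on $V_R\times V_R$. We have shown that $\mathbb E\,\mathrm{Val}\ge c\,an$. Resampling one position changes $\mathrm{Val}$ by at most $2\theta$ times the sum of that node's old and new degrees in $G^*[V_R]$. By Efron–Stein, its variance is $O(a^2n)$. So $\mathrm{Val}\ge c\,an/2$ w.h.p. ∎

**Theorem 4.4.** *Under (KS), w.h.p. the seed search lists a $\rho$-seed, where $\rho>0$ depends only on $L$ and $\varepsilon$.*

*Proof.* Constants may depend on $\varepsilon$. Take $\xi=c_1/20$. Let $Y$ be the maximizer for $t=\min(n,\lceil C_1k_*\rceil)$ and $t'=\min(n,\lceil C_1\beta n\rceil)$. Lemmas 4.2 and 4.3 give $\theta\langle A^*,Y\rangle\ge(c_1-6\xi)\Omega-1$. Hence

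$$\sum_uY(u,N(u))\ge c_1k_*\beta n/2.$$

Since $2Y_{uv}\le Y_{uu}+Y_{vv}$, the nodes $u$ with $m(x_u)<c_2k_*$ contribute $O(c_2k_*\operatorname{tr}Y)$. For small $c_2$, this is at most half of the right side. By the first bound in (6), some remaining node $u$, with $m=m(x_u)$, satisfies $Y(u,N(u))\ge c_3\sqrt{k_*m}$.

We also have $\|Y_u\|_2^2\le\|Y\|Y_{uu}=O(k_*)$. So the listed set

$$S=\{v:Y_{uv}\ge\tfrac{c_3}4\sqrt{k_*/m}\}$$

has $O(m)$ nodes. As $|N(u)|\le2m$, we get $Y(u,S\cap N(u))\ge\frac{c_3}2\sqrt{k_*m}$. Cauchy–Schwarz gives $|S\cap N(u)|\ge cm$, so $S$ is a seed. ∎

### 4.2 The log-density regime

**Theorem 4.5.** *Under (LD), one can compute in polynomial time a list that w.h.p. contains a $\rho$-seed, where $\rho>0$ depends only on $L$.*

*Proof.* Put $\bar k=Kk$ and $\bar a=\theta\bar k$. Since $\theta\le1$, (LD) also holds with $\bar a,\bar k$ in place of $a,k$. Choose $x_0$ with $m(x_0)\ge\bar k/2$, and let $Q=B(x_0,1/2)$.

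Reserve half of the nodes as $V'$. Split the rest evenly into layers $V^0,\dots,V^\ell$, where $\ell=\lceil\ln n\rceil$. W.h.p. the sample is even, each layer has at least $c\bar k/\ell$ nodes in $Q$, and $V'$ has at least $c\bar k$ nodes in each ball of radius $1/2$ centered in $B(x_0,2)$. Fix such positions.

*Step 1: a set with little noise.* Without examining pairs inside $V'$, we find $U\subseteq V'$ that satisfies $q|U|\le\bar a$ and contains a clique of $G^*$ of size at least $c\bar k$. If $nq\le\bar a$, take $U=V'$. Otherwise put $d=nq$ and $\Lambda=\ln^2n$. W.h.p. all degrees in $G$ are at most $\Lambda d$.

Start with $S=\{u_0\}$, where $u_0\in V^0\cap Q$. At each step, let $u$ be an unused node of $V^0\cap Q$, and proceed as follows.

- **Expand.** If $\theta|S\cap Q|<\Lambda$, replace $S$ by its $G$-neighbors in the next layer.
- **Restrict.** If $\theta|S\cap Q|\ge\Lambda$ and $q|S|\ge\theta|S\cap N(u)|/\Lambda$, keep only the $G$-neighbors of $u$ in $S$, and mark $u$ as used.
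- Otherwise, stop.

Each step examines new pairs, so Chernoff's bound gives the following estimates with probability at least $1-n^{-2}$ per step.

In an expansion, each node of $Q$ in the next layer joins with probability at least $\theta|S\cap Q|/(2\Lambda)$. Thus $|S\cap Q|$ is multiplied by at least $\bar a/\Lambda^2$, and $|S|$ by at most $\Lambda d$. A restriction multiplies $|S\cap Q|$ by at least $\theta/2$. The new set has expected size $q|S|+\theta|S\cap N(u)|$, which lies between $\Lambda$ and $2\Lambda q|S|$. So a restriction multiplies $|S|$ by at most $4\Lambda q$.

After $i$ steps, of which $j$ are restrictions,

$$(\bar a/\Lambda^2)^i\,\bar k^{-j}\le|S\cap Q|\le2\bar k,\qquad1\le|S|\le(\Lambda^2d)^i\,n^{-j}.$$

Put $y_1=\ln(\bar a/\Lambda^2)/\ln\bar k$ and $y_2=\ln(\Lambda^2d)/\ln n$. These bounds give $iy_1-2\le j\le iy_2$. Condition (LD) gives $y_1\ge(1+\varepsilon/2)y_2$. Hence $j\le iy_2\le4/\varepsilon$ and $i=o(\ln n)$. So the process stops before the layers run out.

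When it stops, $t=|S\cap N(u)|$ satisfies $\theta t\ge\Lambda$ and $q|S|<\theta t/\Lambda$. Some ball of radius $1/2$ centered in $B(x_u,1)$ contains at least $c_0t$ nodes of $S$, where $c_0=c_0(L)$. Let $U$ consist of the nodes of $V'$ with at least $c_0\theta t/2$ neighbors in $S$ in the graph $G$.

W.h.p. $U$ contains all nodes of $V'$ in that ball, and no node $v$ with $|S\cap N(v)|\le c_0t/8$. Since $\sum_v|S\cap N(v)|\le2\bar k|S|$, we get $q|U|=O(q\bar k|S|/t)=O(\bar a/\Lambda)$, as required.

The algorithm cannot check the three cases. Instead it tries every choice of $u_0$, of the at most $4/\varepsilon$ restrictions and their times, of the stopping time, and of the final threshold. There are $n^{O(1/\varepsilon)}$ choices, and it applies Step 2 to each.

*Step 2: extracting a seed.* For the correct $U$, the matrix Bernstein inequality gives $\|(M-A^*)[U]\|=O(\sqrt{\bar a\ln n}/\theta)=o(\bar k)$ w.h.p. Compute a symmetric $F\in[0,1]^{U\times U}$ minimizing $\|F-M[U]\|$. Then $\|F-A^*[U]\|=o(\bar k)$ and $\|F\|\le3\bar k$. List all sets

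$$S_{uw}=\{v\in U:F_{uv}\ge1/2\text{ and }F_{wv}\ge1/2\}.$$

Let $T\subseteq U$ be the clique, and take $u,w\in T$ independently and uniformly. Then

$$\mathbb E|S_{uw}|\le\frac{4\|F\mathbf 1_T\|^2}{|T|^2}=O(\bar k),\qquad\mathbb E|T\setminus S_{uw}|\le\frac{4(A^*-F)(T,T)}{|T|}=o(\bar k).$$

By Markov's inequality, some $S_{uw}$ is a seed. ∎

## 5 Combining the two parts

We first show that logarithmic signal removes the exceptional nodes.

**Lemma 5.1.** *Assume Assumption-S, (IT), and $\min(a,\mathcal I)\ge C_0\ln n$. Split $V$ evenly, independently of the data, into $\lceil1/\zeta\rceil$ folds $V_i$. Suppose that lists containing seeds can be found w.h.p. from $G$ and from each graph $G-V_i$. Then w.h.p. a complete $\varepsilon$-reconstruction can be computed in time polynomial in $n$ and the lengths of the lists.*

*Proof.* Put $\omega'=\omega^2$. W.h.p. each fold contains $O(\zeta m(x))$ nodes of every $N(x)$. The graph $G-V_i$ is an instance of the model, so we may run the growth procedure on it. This gives at most $n$ sets $\Gamma=\Gamma(P)$, each of size at least $k/5$. Given the positions, they are independent of the edges at $V_i$.

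Choose $\eta$ with $\eta^\alpha\ll\omega'$. By (G2) and Lemma 3.7, every ball of radius $\eta$ contains a typical member of some patch. So by (G3), for every $x$ one of these sets satisfies $|\Gamma\triangle N(x)|\le\omega'm(x)$.

Let $v\in V_i$. Applying (5) to $\bar E$ and $\bar H$ shows that $|(M-A^*)(v,\Gamma)|\le\omega'|\Gamma|$, except with probability $4\exp(-c\,\omega'^2\min(a,\mathcal I))$. So w.h.p. this holds for all such $v$ and $\Gamma$. Let $\Gamma_v$ maximize $M(v,\Gamma)-|\Gamma|/2$. The identity

$$A^*(v,\Gamma)-|\Gamma|/2=\big(|N(v)|-|N(v)\triangle\Gamma|\big)/2,$$

together with $|\Gamma|\le|N(v)|+|N(v)\triangle\Gamma|$, yields $|\Gamma_v\triangle N(v)|\le10\omega'm(x_v)$.

Now run the procedure on all of $G$ to obtain $\mathcal P$ and the sets $P^\circ$. If $v\in P^\circ$ and $|\Gamma(P)\triangle\Gamma_v|\le50\omega'|\Gamma_v|$, set $\phi(v)=P$. This rule covers all of $V_0$. For any other $v$, let $\phi(v)$ minimize $|\Gamma(P)\triangle\Gamma_v|$ over $\mathcal P$. As above, some patch in $\mathcal P$ approximates $N(v)$ within $\omega'm(x_v)$.

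In both cases $|N(v)\triangle\Gamma(\phi(v))|=O(\omega'm(x_v))$. By this and (2), Lemma 3.8 applies with $\tilde V=V$ and $\tilde x_v=x_v$. ∎

**Theorem 5.2 (Main theorem).** *For every $L$ and $\varepsilon\in(0,1)$ there are a constant $C_0$ and an algorithm with the following properties. Let $\mu$ be any $L$-doubling probability measure on a compact geodesic space, and suppose that Assumption-S and (IT) hold.*

1. *Given $G,p,q,s$, the algorithm returns an $\varepsilon$-reconstruction w.h.p.*
2. *If (KS) or (LD) holds, it runs in polynomial time.*
3. *If $\min(a,\mathcal I)\ge C_0\ln n$, the reconstruction is complete w.h.p.*

*Proof.* Under (KS) or (LD), take the list from Theorem 4.4 or 4.5. Otherwise list all sets of $\lceil k/2\rceil$ nodes; by (G1), one of them is a $\frac12$-seed. Lemma 4.1 and Theorem 3.9 prove parts 1 and 2. Deleting one fold preserves the hypotheses with $C_0/2$ and $\varepsilon/2$ in place of $C_0$ and $\varepsilon$. So Lemma 5.1 proves part 3. ∎

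**Discussion of the parameters.** Under (KS) we have $\mathcal I\ge a\ln(1+1/(2sa))$, and the right side increases with $a$. So (IT) is automatic once $a$ exceeds a constant and $s$ is below a constant. Under (LD) we have $\theta\ge q$, and hence $\mathcal I\ge a/3$. All the other hypotheses, including that of part 3, are then automatic for large $n$.

The theorem is also robust. Let an adversary change up to $c\,a$ pairs at every node, for a small $c=c(L,\varepsilon)$. This increases $\kappa$ by at most $c$, and changes the objective in Section 4.1 by at most $c\,\Omega$. So part 1 still holds, in polynomial time under (KS).

We now show that (IT) cannot be weakened by more than a constant factor.

**Theorem 5.3.** *For all $L$ and $K_0$ there is $c>0$ with the following property. Suppose that $K\le K_0$, $s\le c$, $k\ge(\ln n)/c$ and $\mathcal I\le c\ln(1/s)$. Then for large $n$, no procedure returns a $\frac1{10L}$-reconstruction with probability at least $1/2$, even if it knows $X$ and $\mu$.*

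*Proof.* Suppose one does, and call its output $\tilde G$. We estimate $x_v$ from $\tilde G$ and all the other positions. Choose a center $z$ of a 1-cell such that more than half of $N(z)\setminus\{v\}$ is within distance 5 of $v$ in $\tilde G$, if such a center exists.

Suppose that the sample is even and the procedure succeeds. By (R1), at most a fifth of each $N(z)$ is exceptional. So if $v$ is not exceptional, (R2) shows that the center of its own cell qualifies, and that every qualifying center is within distance 11 of $x_v$.

The number of exceptional nodes equals

$$\int\sum_{v\in N(x)\text{ exceptional}}\frac{1}{\mu(B(x_v,1))}\,d\mu(x),$$

which is at most $n/10$ by (R1) and doubling. Hence some fixed $v$ is located within distance 11 with probability at least $0.4$. A ball of radius 11 has mass at most $L^4Ks$. By Fano's inequality, the mutual information between $x_v$ and $G$, given the other positions, is at least

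$$0.4\ln\frac1{L^4Ks}-\ln2.\tag{10}$$

For an upper bound, compare the edges at $v$ with independent Bernoulli variables of mean $q'=q+\theta s$. Put $w=q'(1-q')$. Since $\theta\le1-q$ and $s\le1/2$, we have $w\ge(a+b)/(4n)$. From $\ln(1+y)\le y$, we get

$$\mathrm{KL}(q'+t\,\|\,q')\le t\ln(1+t/q')+\frac{t^2}{1-q'}\le3t\ln(1+t/w).$$

By symmetry, the final bound also holds for $q'-t$. A true neighbor of $v$ has $t\le\theta$, and there are at most $Kk$ of them on average. Every other node has $t=\theta s$. So the mutual information is at most

$$3(Kk\theta+n\theta s)\ln\Big(1+\frac{4\theta n}{a+b}\Big)\le12(K+1)\,\mathcal I.$$

For small $c$ this contradicts (10). ∎

## 6 Concluding remarks

We have shown that recovering the geometry of a perturbed proximity graph reduces to finding one dense neighborhood. An unknown doubling space can be reconstructed efficiently at the noise levels conjectured to be the limit for disjoint blocks. Theorems 5.2 and 2.2 together answer the question in [22] about diffusion distances, by a procedure different from Jaccard filtering.

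Several questions remain. Our signal degree $a$ must exceed a large constant, and the best distortion at small fixed degree is unknown to us. The algorithm is given $p$, $q$ and $s$, and we have not tried to estimate them or to make it fast in practice. Finally, Lemma 3.3 uses the fact that $A^*$ has entries 0 and 1. Extending the growth procedure to gradually decaying connection probabilities would need a replacement for that step.

## Appendix A: From Laplacians to diffusion distances

We prove Theorem 2.2. Both graphs are connected, by (R2). Let $\mathbf L\varphi_i=\lambda_iD\varphi_i$ and $\tilde{\mathbf L}\tilde\varphi_j=\tilde\lambda_j\tilde D\tilde\varphi_j$ be the eigenbases for $G^\circ$ and $\tilde G$. They are orthonormal for $D$ and $\tilde D$ respectively, with eigenvalues in increasing order. By (R3) and the min–max principle, $\tilde\lambda_j\ge0.8\lambda_j$.

Put $c_{ij}=\varphi_i^\top D\tilde\varphi_j$. For $i,j\ge2$,

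$$(\lambda_i-\tilde\lambda_j)c_{ij}=\varphi_i^\top(\mathbf L-\tilde{\mathbf L})\tilde\varphi_j+\tilde\lambda_j\,\varphi_i^\top(\tilde D-D)\tilde\varphi_j=:\sqrt{\lambda_i\tilde\lambda_j}\,R_{ij}+\tilde\lambda_jR'_{ij}.$$

By (R3), the matrices $R$ and $R'$ have operator norm at most $2\varepsilon$. For $0<y<z$,

$$\frac{z\,(e^{-ty}-e^{-tz})}{z-y}\le(1+ty)e^{-ty}\le3e^{-2ty/3}.$$

Apply this with $\{y,z\}=\{\lambda_i,\tilde\lambda_j\}$ and use $\tilde\lambda_j\ge0.8\lambda_j$. We obtain

$$\big(e^{-t\lambda_i}-e^{-t\tilde\lambda_j}\big)^2c_{ij}^2\le18\,(R_{ij}^2+R_{ij}'^2)\big(e^{-t\lambda_i}+e^{-t\lambda_j}\big),$$

which is trivial if $\lambda_i=\tilde\lambda_j$. Every row and column of $R$ and $R'$ has squared norm at most $4\varepsilon^2$. Therefore

$$\sum_{i,j\ge2}\big(e^{-t\lambda_i}-e^{-t\tilde\lambda_j}\big)^2c_{ij}^2\le288\,\varepsilon^2\sum_{i\ge2}e^{-t\lambda_i}.\tag{11}$$

Let $f_j=(\mathsf P_t-\tilde{\mathsf P}_t)\tilde\varphi_j$. Then $f_1=0$ and $\varphi_i^\top Df_j=(e^{-t\lambda_i}-e^{-t\tilde\lambda_j})c_{ij}$.

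By duality, $\Delta_t(u,v)$ is the maximum of $\mathsf P_tf(u)-\mathsf P_tf(v)$ subject to $f^\top Df\le1$. Replacing $D$ by $\tilde D$ in the constraint changes this maximum by a factor between $1-\varepsilon$ and $1+\varepsilon$. Hence

$$|\tilde\Delta_t(u,v)-\Delta_t(u,v)|\le\varepsilon\Delta_t(u,v)+\Big(\sum_j(f_j(u)-f_j(v))^2\Big)^{1/2}.\tag{12}$$

For independent stationary nodes $u,v$ and any function $f$,

$$\mathbb E(f(u)-f(v))^2=\frac2{\operatorname{tr}D}\sum_{i\ge2}(\varphi_i^\top Df)^2,\qquad\mathbb E\,\Delta_t(u,v)^2=\frac2{\operatorname{tr}D}\sum_{i\ge2}e^{-2t\lambda_i}.$$

Square (12), take expectations, and apply (11). The result is at most $(2+576)\,\varepsilon^2\,\mathbb E\,\Delta_{t/2}(u,v)^2$, which proves the theorem. ∎
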